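\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{tikz-cd}
\usepackage[colorlinks=true,linktocpage=true,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\numberwithin{thm}{subsection}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{observation}[thm]{Observation}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\tO}{\widetilde{\mathcal{O}}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Fs}{\mathbb{F}_{*}}
\newcommand{\el}{\mathrm{el}}
\newcommand{\xint}{\mathrm{int}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\angled}[1]{\langle #1\rangle}
\newcommand{\intto}{\rightarrowtail}
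\newcommand{\actto}{\rightsquigarrow}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Ar}{Ar}
\DeclareMathOperator{\Seg}{Seg}
\DeclareMathOperator{\Alg}{Alg}
\DeclareMathOperator{\Algd}{Algd}
\DeclareMathOperator{\Mon}{Mon}
\DeclareMathOperator{\PSh}{P}

\title{A Short Proof that Algebroids in Spaces are Segal Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chu and Haugseng showed that, for every enrichable pattern, algebroids in spaces are equivalent to Segal spaces. We give a short, self-contained proof, which exhibits both as the same full subcategory of a functor $\infty$-category. It consists of one lemma on right Kan extensions and one comparison of fibres.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An $\infty$-category enriched in spaces has a space of objects and a mapping space for each pair of objects. A Segal space instead records the total spaces of composable strings of morphisms. Gepner and Haugseng proved that these two descriptions agree \cite[\S 4.4]{GH}. In \cite{CH}, Chu and Haugseng defined enriched structures, called \emph{algebroids}, for any \emph{enrichable pattern} $\cO$; these include enriched $\infty$-operads, $\infty$-properads, modular $\infty$-operads and $(\infty,n)$-categories. Their comparison theorem \cite[Theorem 2.3.1]{CH} is an equivalence
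\[ \Algd_{\cO}(\cS)\simeq\Seg_{\cO}(\cS) \]
over $\Seg_{\cO_0}(\cS)$, where $\cO_0\subseteq\cO$ indexes the unenriched part of the structure. The aim of this note is to give a simpler proof of this theorem, with no further hypotheses on $\cO$.

The proof in \cite{CH} is the only one we know in this generality. It works with a family of auxiliary patterns $\cO_X$, one for each Segal $\cO_0$-space $X$, whose construction uses \cite[Proposition 6.3 and Lemma 9.4]{patterns}. Algebras over $\cO_X$ are compared with monoids by \cite[Proposition 5.1]{freealg}. Monoids are compared with Segal $\cO_X$-spaces, and these with a slice of $\Seg_{\cO}(\cS)$, using left Kan extensions and the distributivity of limits over colimits. Each comparison has to be natural in $X$, so that the results can be assembled into an equivalence of cartesian fibrations.

We replace this chain by a single $\infty$-category $\tO$, which does not depend on $X$. Think of the objects of $\cO$ as graphs. An object of $\tO$ is then a graph with some of its vertices marked, and a Segal $\cO$-space assigns to it the space of ways to label all the edges, but only the marked vertices. Marking every vertex returns the Segal space. Marking none gives the labellings that index an algebroid, and the fibres of the maps that forget the vertex labels are the algebroid itself. Accordingly, the proof in \S\ref{sec:general} has two steps:
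\begin{itemize}
\item Right Kan extension to $\tO$, from either $\cO$ or $\cO_0$, preserves the Segal condition (Lemma~\ref{lem:kan}). In particular, Segal functors on $\tO$ are the same as Segal $\cO$-spaces.
\item Taking fibres identifies Segal functors on $\tO$ with algebroids (Theorem~\ref{thm:main}).
\end{itemize}
No monoids, colimits or lifted pattern structures appear. From \cite{CH,patterns,freealg} the proof takes only definitions; its other inputs are the construction of $\cS^{\times}$ and the general facts recalled in \S\ref{subsec:review}. In \S\ref{sec:ex} we see that the comparison of algebras with monoids in spaces, an input in \cite{CH}, comes out as a special case. We also recover the description of algebroids in presheaves. We do not revisit the results of \cite{CH} on presentability and free algebroids.

Several ingredients come from earlier work. The fibre product that defines $\tO$ is the one used to compare algebras with monoids by Lurie \cite[\S 2.4.1]{HA} and by Chu and Haugseng \cite[\S 5]{freealg}. Similar enlargements of the indexing category are used for algebras in spans by Haugseng \cite{spans} and Kern \cite{Kern}. The coinitiality argument in Lemma~\ref{lem:kan} adapts that of \cite[\S 6]{patterns}. Testing a Segal condition on fibres goes back to \cite[\S 4.4]{GH}; see also \cite[Proposition 3.2.5]{HK}. Transposing along an adjunction and discarding contractible terms from a limit are used in \cite[Observation 2.3.5 and Lemma 2.2.12]{CH} much as they are here. The new point is to form the fibre product over $\cO$ itself, and to let the value at the empty marking be the space of labellings rather than a point. One Kan extension then produces both $\cO_X$ and the algebra on it.

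\section{General theory}\label{sec:general}

\subsection{Review of enrichable patterns and algebroids}\label{subsec:review}
Here we collect the definitions from \cite{CH} that enter the theorem, and the standard facts used in its proof.

\begin{notation}
Let $\cS$ be the $\infty$-category of spaces, and $\Fs$ the category of the sets $\angled{n}=\{0,1,\dots,n\}$, pointed at $0$. A map in $\Fs$ is \emph{inert} if each non-zero element has exactly one preimage, and \emph{active} if only $0$ is sent to $0$.

For a full subcategory $\cK'\subseteq\cK$ and $k\in\cK$, put $\cK'_{k/}=\cK'\times_{\cK}\cK_{k/}$. A functor $F\colon\cK\to\cS$ is \emph{right Kan extended from $\cK'$} if $F(k)\to\lim_{\cK'_{k/}}F$ is an equivalence for every $k$.
\end{notation}

\begin{defn}
An \emph{algebraic pattern} is a small $\infty$-category $\cO$ with a class of \emph{elementary} objects and a factorization system, whose left and right classes are called \emph{inert} ($\intto$) and \emph{active} ($\actto$). Let $\cO^{\xint}$ be the subcategory of inert maps, and $\cO^{\el}\subseteq\cO^{\xint}$ the full subcategory of elementary objects. A functor $\cO\to\cS$ is a \emph{Segal $\cO$-space} if its restriction to $\cO^{\xint}$ is right Kan extended from $\cO^{\el}$. These functors span $\Seg_{\cO}(\cS)\subseteq\Fun(\cO,\cS)$.
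\end{defn}

\begin{defn}\label{def:enr}
An \emph{enrichable pattern} is an algebraic pattern $\cO$ with a functor $|{-}|\colon\cO\to\Fs$ such that:
\begin{enumerate}[(i)]
\item $|{-}|$ preserves inert and active maps, and sends each elementary object to $\angled{0}$ or $\angled{1}$;
\item if $|O|=\angled{n}$, then $|{-}|$ identifies the full subcategory of $\cO^{\el}_{O/}$ on the maps $O\intto E$ with $|E|=\angled{1}$ with the discrete set of the $n$ inert maps $\angled{n}\to\angled{1}$.
\end{enumerate}
We write $\rho_j\colon O\intto O_j$ for the map in (ii) such that $|\rho_j|(j)=1$. Let $i\colon\cO_0\hookrightarrow\cO$ be the full subcategory of objects over $\angled{0}$, with the restricted pattern structure.
\end{defn}

\begin{observation}\label{obs:zero}
An inert map with source in $\cO_0$ has its target in $\cO_0$, and an active map with target in $\cO_0$ has its source in $\cO_0$, because the same holds for $\angled{0}$ in $\Fs$. By the first statement, Segal $\cO$-spaces restrict to Segal $\cO_0$-spaces.
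\end{observation}

\begin{defn}\label{def:times}
Let $\Gamma^{\times}$ be the category of pairs $(\angled{n},I)$ with $I\subseteq\{1,\dots,n\}$, in which a morphism $(\angled{n},I)\to(\angled{n'},I')$ is a map $\phi$ in $\Fs$ with $\phi^{-1}I'\subseteq I$. The cartesian symmetric monoidal $\infty$-category $\cS^{\times}\to\Fs$ is described as follows \cite[Construction 2.4.1.4 and Proposition 2.4.1.5]{HA}. Naturally in $|{-}|\colon\cK\to\Fs$, the $\infty$-category $\Fun_{/\Fs}(\cK,\cS^{\times})$ is the full subcategory of $\Fun(\cK\times_{\Fs}\Gamma^{\times},\cS)$ on those $A$ for which all the maps
\begin{equation}\label{eq:a}
A(k,I)\longrightarrow\prod_{j\in I}A(k,\{j\})
\end{equation}
are equivalences. Such an $A$ takes $\alpha\colon k\to k'$ to a cocartesian morphism if and only if
\begin{equation}\label{eq:b}
A(k,|\alpha|^{-1}I')\longrightarrow A(k',I')
\end{equation}
is an equivalence for every $I'$.
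\end{defn}

\begin{defn}
For $X\in\Seg_{\cO_0}(\cS)$, let $\cO_X\to\cO$ be the left fibration classified by the right Kan extension $i_*X$. An \emph{$\cO$-algebroid in $\cS$ over $X$} is a functor $\cO_X\to\cS^{\times}$ over $\Fs$ which takes the morphisms lying over inert maps of $\cO$ to cocartesian morphisms. These span a full subcategory $\Alg_{\cO_X}(\cS)$ of $\Fun_{/\Fs}(\cO_X,\cS^{\times})$, and
\[ \Algd_{\cO}(\cS)\longrightarrow\Seg_{\cO_0}(\cS) \]
is the cartesian fibration classified by $X\mapsto\Alg_{\cO_X}(\cS)$.
\end{defn}

We shall use the following general facts.
\begin{enumerate}[label=(F\arabic*)]
\item\label{F:fact} In a factorization system the left class is left orthogonal to the right class, and if $f$ and $gf$ are in the left class, then so is $g$ \cite[\S 5.2.8]{HTT}.
\item\label{F:kan} Restricting a diagram along a left adjoint does not change its limit \cite[Theorem 4.1.3.1]{HTT}. Right Kan extension is transitive: for full subcategories $\cK''\subseteq\cK'\subseteq\cK$, a functor $F$ on $\cK$ is right Kan extended from $\cK''$ if and only if $F$ is right Kan extended from $\cK'$ and $F|_{\cK'}$ from $\cK''$ \cite[Proposition 4.3.2.8]{HTT}.
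\item\label{F:str} Let $\cK_B\to\cK$ denote the left fibration for $B\colon\cK\to\cS$. Then $B\mapsto\Fun(\cK_B,\cS)$ classifies the target projection $\Ar(\Fun(\cK,\cS))\to\Fun(\cK,\cS)$, with a map $G\to B$ corresponding to its functor of fibres $(k,x)\mapsto G(k)\times_{B(k)}\{x\}$. This is straightening \cite[Theorem 2.2.1.2]{HTT} together with its naturality under pullback \cite[Appendix A]{GHN}, since a left fibration over $\cK_B$ is the same as a map to $\cK_B$ of left fibrations over $\cK$.
\end{enumerate}

\subsection{Marked objects and right Kan extensions}
From now on $\cO$ is an enrichable pattern. We enlarge it by marked objects, and show that this does not change its Segal spaces.

\begin{defn}
Put $\tO=\cO\times_{\Fs}\Gamma^{\times}$ and $\tO^{\xint}=\cO^{\xint}\times_{\Fs}\Gamma^{\times}$. An object of $\tO$ is a pair $(O,I)$ with $|O|=\angled{n}$ and $I\subseteq\{1,\dots,n\}$. Identifying $O$ with $(O,\{1,\dots,n\})$ gives inclusions of full subcategories
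\[ \cO_0\subseteq\cO\subseteq\tO,\qquad \cO^{\el}\subseteq\cO^{\xint}\subseteq\tO^{\xint}. \]
We call a functor $\tO\to\cS$ \emph{Segal} if its restriction to $\tO^{\xint}$ is right Kan extended from $\cO^{\el}$. Such functors span a full subcategory $\Seg_{\tO}(\cS)\subseteq\Fun(\tO,\cS)$.
\end{defn}

\begin{observation}\label{obs:maps}
For $O'\in\cO$, the space of maps $(O,I)\to O'$ is the union of those components of $\Map_{\cO}(O,O')$ whose image in $\Fs$ sends every element outside $I$ to $0$. If $O'\in\cO_0$, this condition is vacuous. In particular, $\cO^{\el}_{(O,I)/}$ is the full subcategory of $\cO^{\el}_{O/}$ obtained by deleting the $\rho_j$ with $j\notin I$. When $I=\{1,\dots,n\}$ nothing is deleted, so a Segal functor on $\tO$ restricts to a Segal $\cO$-space, and hence to a Segal $\cO_0$-space.
\end{observation}

\begin{lemma}\label{lem:kan}
Let $\cQ$ be $\cO$ or $\cO_0$. The right Kan extension $G\colon\tO\to\cS$ of a Segal $\cQ$-space is Segal.
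\end{lemma}

\begin{proof}
Fix $Y=(O,I)$. By \ref{F:fact}, $\cQ^{\xint}_{Y/}$ is the full subcategory of $\cQ_{Y/}$ on the inert maps. Given $\alpha\in\cQ_{Y/}$, factor its underlying map as $O\intto O''\actto O'$. The inert part sends the same elements to $0$ as $\alpha$ does, and $O''\in\cQ$ by Observation~\ref{obs:zero}. So the inert part again lies in $\cQ_{Y/}$. For any inert map $O\intto P$, orthogonality gives
\[ \Map_{\cO_{O/}}(P,O'')\simeq\Map_{\cO_{O/}}(P,O'). \]
Thus taking inert parts is right adjoint to the inclusion $\cQ^{\xint}_{Y/}\subseteq\cQ_{Y/}$, and
\[ G(Y)\simeq\lim_{\cQ_{Y/}}G\simeq\lim_{\cQ^{\xint}_{Y/}}G. \]
This says that $G|_{\tO^{\xint}}$ is right Kan extended from $\cQ^{\xint}$. By hypothesis, $G|_{\cQ^{\xint}}$ is right Kan extended from $\cQ^{\el}$. By \ref{F:kan}, $G|_{\tO^{\xint}}$ is therefore right Kan extended from $\cQ^{\el}$, and so also from the full subcategory $\cO^{\el}\supseteq\cQ^{\el}$.
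\end{proof}

\begin{cor}\label{cor:restr}
Restriction $\Seg_{\tO}(\cS)\to\Seg_{\cO}(\cS)$ is an equivalence.
\end{cor}

\begin{proof}
By Lemma~\ref{lem:kan} for $\cQ=\cO$, right Kan extension provides a fully faithful right adjoint. Each component of the unit is a map of Segal functors which is invertible on $\cO^{\el}$, and hence is invertible.
\end{proof}

\subsection{Enrichment in spaces}
We can now prove the theorem of Chu and Haugseng, in the following form.

\begin{thm}\label{thm:main}
For every enrichable pattern $\cO$ there are canonical equivalences
\[ \Algd_{\cO}(\cS)\simeq\Seg_{\tO}(\cS)\simeq\Seg_{\cO}(\cS) \]
over $\Seg_{\cO_0}(\cS)$.
\end{thm}

First we restate the definition of an algebroid in terms of $\tO$.

\begin{observation}\label{obs:OX}
Let $t\colon\cO_0\hookrightarrow\tO$ be the inclusion. By Observation~\ref{obs:maps} we have $(\cO_0)_{(O,I)/}\simeq(\cO_0)_{O/}$, so $t_*X$ is the composite of $i_*X$ with the projection $\tO\to\cO$. The left fibration for $t_*X$ is therefore
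\[ \tO_X:=\cO_X\times_{\Fs}\Gamma^{\times}\longrightarrow\tO, \]
naturally in $X$. We write its objects as $(O,I,x)$ with $x\in(i_*X)(O)$, omitting $I$ when it is the whole set, and we write $\alpha x$ for the image of $x$ under a map $\alpha$.
\end{observation}

\begin{lemma}\label{lem:algd}
A functor $A\colon\tO_X\to\cS$ corresponds to an algebroid if and only if, for every $(O,I,x)$, the maps $\rho_j$ induce an equivalence
\begin{equation}\label{eq:sigma}
A(O,I,x)\longrightarrow\prod_{j\in I}A(O_j,\rho_jx).
\end{equation}
\end{lemma}

\begin{proof}
The map \eqref{eq:sigma} is \eqref{eq:a} followed by the product of the maps $A(O,\{j\},x)\to A(O_j,\rho_jx)$. These last maps are instances both of \eqref{eq:b}, for the inert maps $\rho_j$, and of \eqref{eq:sigma}. Hence the maps \eqref{eq:sigma} are invertible for an algebroid, and conversely their invertibility implies that of \eqref{eq:a}.

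It also implies that of \eqref{eq:b} for an inert map $\alpha\colon O\intto O'$. Indeed, $|\alpha|$ maps $I=|\alpha|^{-1}I'$ bijectively to $I'$, and $\rho_{|\alpha|(j)}\circ\alpha\simeq\rho_j$ for $j\in I$ by Definition~\ref{def:enr}(ii). So \eqref{eq:sigma} for $(O,I,x)$ is \eqref{eq:b} followed by \eqref{eq:sigma} for $(O',I',\alpha x)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The second equivalence is Corollary~\ref{cor:restr}. For the first, we embed $\Algd_{\cO}(\cS)$ in $\Fun(\tO,\cS)$ and identify the image.

By Observation~\ref{obs:OX}, Lemma~\ref{lem:algd} and \ref{F:str}, $\Algd_{\cO}(\cS)$ is the full subcategory of the comma $\infty$-category of triples
\[ \bigl(G\colon\tO\to\cS,\quad X\in\Seg_{\cO_0}(\cS),\quad G\to t_*X\bigr) \]
on those whose functor of fibres $A$ makes the maps \eqref{eq:sigma} invertible. By adjunction, this comma $\infty$-category is equivalent to that of triples $(G,X,t^*G\to X)$. For $O\in\cO_0$ the product in \eqref{eq:sigma} is empty, so the condition at these objects says exactly that $t^*G\to t^*t_*X\simeq X$ is an equivalence. On triples with this property, the projection to $G$ is fully faithful. It thus identifies $\Algd_{\cO}(\cS)$ with the full subcategory of those $G\in\Fun(\tO,\cS)$ such that
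\begin{enumerate}[(a)]
\item $t^*G$ is a Segal $\cO_0$-space, and
\item the functor $A$ of fibres of the unit $G\to B:=t_*t^*G$ makes the maps \eqref{eq:sigma} invertible.
\end{enumerate}
Under this identification, the projection to $\Seg_{\cO_0}(\cS)$ becomes $t^*$.

Every Segal functor satisfies (a). It remains to show, assuming (a), that $G$ is Segal if and only if (b) holds. For $(O,I)\in\tO$, consider the square
\[
\begin{tikzcd}
G(O,I)\arrow[r]\arrow[d] & \lim_{\alpha}G(E)\arrow[d]\\
B(O,I)\arrow[r,"\sim"] & \lim_{\alpha}B(E),
\end{tikzcd}
\]
where $\alpha\colon O\intto E$ runs over $\cO^{\el}_{(O,I)/}$. The bottom map is an equivalence by Lemma~\ref{lem:kan} for $\cQ=\cO_0$. Since limits commute with taking fibres, the top map is an equivalence if and only if
\begin{equation}\label{eq:fibre}
A(O,I,x)\longrightarrow\lim_{\alpha}A(E,\alpha x)
\end{equation}
is one for every $x\in B(O,I)$. If $E\in\cO_0$, then $A(E,\alpha x)$ is contractible, as the unit is invertible on $\cO_0$; moreover, $E$ has no inert map to an object over $\angled{1}$. So the diagram $\alpha\mapsto A(E,\alpha x)$ is right Kan extended from the full subcategory of the remaining objects, which is the discrete set $\{\rho_j\}_{j\in I}$. Its limit is therefore $\prod_{j\in I}A(O_j,\rho_jx)$, and \eqref{eq:fibre} is the map \eqref{eq:sigma}.
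\end{proof}

\begin{observation}
Let $F$ be the Segal $\cO$-space that corresponds to an algebroid $A$ over $X$. By construction, the functor of fibres of $F\to i_*X$ is $A|_{\cO_X}$, that is, $(O,x)\mapsto\prod_jA(O_j,\rho_jx)$. Equivalently, $F$ is the left Kan extension of this functor along $\cO_X\to\cO$. This matches the description of the equivalence in \cite[Corollary 2.3.8]{CH}.
\end{observation}

\section{Examples and consequences}\label{sec:ex}

\subsection{Enriched $\infty$-categories}
Take $\cO=\Delta^{\op}$, with elementary objects $[0]$ and $[1]$, so that a Segal $\cO$-space $F$ is a Segal space in the usual sense. Its extension $G$ sends $([n],I)$ to the space of sequences $x_0,\dots,x_n$ of objects, together with a morphism $x_{j-1}\to x_j$ for each $j\in I$. The two extreme markings give $F_n$ and $F_0^{n+1}$. The fibre of $G([n],I)\to G([n],\emptyset)$ at $(x_0,\dots,x_n)$ is $\prod_{j\in I}\Map_F(x_{j-1},x_j)$, and these fibres form the corresponding $\infty$-category enriched in spaces.

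\subsection{Cartesian patterns}\label{subsec:cart}
An enrichable pattern $\cP$ whose elementary objects all lie over $\angled{1}$ is called \emph{cartesian}, and its Segal spaces are called \emph{monoids}. In this case $\Seg_{\cP_0}(\cS)$ contains only the terminal functor, and Theorem~\ref{thm:main} reads
\[ \Alg_{\cP}(\cS)\simeq\Mon_{\cP}(\cS). \]
This is \cite[Proposition 5.1]{freealg} for spaces. The equivalence is restriction along $\cP\subseteq\widetilde{\cP}$, so it is natural in $\cP$.

\subsection{Enrichment in presheaves}
Finally, we recall how \cite[Corollary 2.5.2]{CH} follows from the theorem; the deduction is that of Chu and Haugseng. Let $\cO^{\flat}$ be the cartesian pattern obtained from $\cO$ by keeping only the elementary objects over $\angled{1}$. Let $\cC^{\otimes}\to\cO$ be a small \emph{$\cO$-monoidal $\infty$-category}, that is, a cocartesian fibration for which the $\rho_j$ induce equivalences $\cC^{\otimes}_O\simeq\prod_j\cC^{\otimes}_{O_j}$. Write $q\colon\cD\to\cO$ for its fibrewise opposite. This is a pattern \cite[Lemma 9.4]{patterns}: the inert maps are the cocartesian lifts of inert maps, and active maps and elementary objects are detected by $q$. It is enrichable, since uniqueness of cocartesian lifts gives $\cD^{\el}_{d/}\simeq\cO^{\el}_{qd/}$.

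Algebroids in an $\cO$-monoidal $\infty$-category are defined as in \S\ref{subsec:review}, using functors over $\cO$. The Day convolution $\PSh_{\cO}(\cC)$ satisfies
\begin{equation}\label{eq:day}
\Alg_{\cP/\cO}(\PSh_{\cO}(\cC))\simeq\Mon_{\cP\times_{\cO}\cD}(\cS),
\end{equation}
naturally in the cartesian pattern $\cP$ over $\cO^{\flat}$ \cite[Corollary 6.21]{freealg}.

\begin{cor}
There is an equivalence $\Algd_{\cO}(\PSh_{\cO}(\cC))\simeq\Seg_{\cD}(\cS)$ over $\Seg_{\cO_0}(\cS)$.
\end{cor}

\begin{proof}
The cocartesian fibration $q$ has contractible fibres over $\cO_0$, so $\cD_0\simeq\cO_0$ and $(\cD_0)_{d/}\simeq(\cO_0)_{qd/}$ for all $d\in\cD$. Hence $\cD_X\simeq\cO_X\times_{\cO}\cD$, naturally in $X$. Give $\cO_X$ the cartesian pattern structure lifted from $\cO^{\flat}$. Then \eqref{eq:day} and \S\ref{subsec:cart} give natural equivalences
\[ \Alg_{\cO_X/\cO}(\PSh_{\cO}(\cC))\simeq\Mon_{\cD_X}(\cS)\simeq\Alg_{\cD_X}(\cS). \]
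Thus $\Algd_{\cO}(\PSh_{\cO}(\cC))\simeq\Algd_{\cD}(\cS)$, and we apply Theorem~\ref{thm:main} to $\cD$.
\end{proof}

\begin{thebibliography}{GHN17}

\bibitem[CH21]{patterns}
H.~Chu and R.~Haugseng, \emph{Homotopy-coherent algebra via Segal conditions}, Adv. Math. \textbf{385} (2021), 107733. arXiv:1907.03977.

\bibitem[CH22]{freealg}
H.~Chu and R.~Haugseng, \emph{Free algebras through Day convolution}, Algebr. Geom. Topol. \textbf{22} (2022). arXiv:2006.08269.

\bibitem[CH23]{CH}
H.~Chu and R.~Haugseng, \emph{Enriched homotopy-coherent structures}, 2023. arXiv:2308.11502.

\bibitem[GH15]{GH}
D.~Gepner and R.~Haugseng, \emph{Enriched $\infty$-categories via non-symmetric $\infty$-operads}, Adv. Math. \textbf{279} (2015), 575--716.

\bibitem[GHN17]{GHN}
D.~Gepner, R.~Haugseng and T.~Nikolaus, \emph{Lax colimits and free fibrations in $\infty$-categories}, Doc. Math. \textbf{22} (2017), 1225--1266.

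\bibitem[Hau21]{spans}
R.~Haugseng, \emph{Segal spaces, spans, and semicategories}, Proc. Amer. Math. Soc. \textbf{149} (2021). arXiv:1901.08264.

\bibitem[HK24]{HK}
R.~Haugseng and J.~Kock, \emph{$\infty$-operads as symmetric monoidal $\infty$-categories}, Publ. Mat. \textbf{68} (2024).

\bibitem[Ker24]{Kern}
D.~Kern, \emph{All Segal objects are generalised monads in spans}, 2024. arXiv:2401.04704.

\bibitem[Lur09]{HTT}
J.~Lurie, \emph{Higher Topos Theory}, Annals of Mathematics Studies, vol.~170, Princeton University Press, 2009.

\bibitem[Lur17]{HA}
J.~Lurie, \emph{Higher Algebra}, 2017. Available from the author's web page.

\end{thebibliography}

\end{document}
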